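\documentclass[11pt, reqno]{amsart}

\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\lex}{I^{\rm lex}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\Tor}{\operatorname{Tor}}

\begin{document}

\title{An elementary inequality for level algebras of codimension $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ahn and Shin proved two theorems on the $h$-vector of an Artinian level algebra $R/I$ of codimension $3$. First, if $\beta_{1,d+2}(\lex)=\beta_{2,d+2}(\lex)>0$ for some $d$ below the socle degree, then either $h_{d-1}=h_d=h_{d+1}=d+1$, or $h_{d-1},h_d,h_{d+1}$ is a strictly increasing arithmetic progression. Second, if $h_{d-1}=h_d<h_{d+1}$, then $h_d\ge 3d+3$, and every such value up to $\binom{d+1}{2}$ occurs.

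We derive both restrictions from one inequality, which is proved by a dimension count in the Koszul complex and restriction to a general line. The examples come from a direct construction. The same argument yields the earlier theorem of Ahn and Shin on the condition $h_{d-1}>h_d=h_{d+1}$, and it works over any infinite field.
\end{abstract}

\maketitle

\section{Introduction}

Let $R=k[x,y,z]$, where $k$ is an infinite field, and let $I\subsetneq R$ be a homogeneous ideal. We write
$$
h_t=\dim (R/I)_t, \qquad \Delta h_t=h_t-h_{t-1}, \qquad \beta_{i,j}(I)=\dim \Tor_i^R(I,k)_j
$$
for the Hilbert function of $R/I$, its first difference, and the graded Betti numbers of $I$. All dimensions are over $k$. The \emph{lex-segment ideal} $\lex$ is spanned in each degree $t$ by the first $\dim I_t$ monomials in the lexicographic order with $x>y>z$.

The \emph{socle} $\soc(A)$ of $A=R/I$ consists of the elements killed by $x$, $y$ and $z$. Suppose that $A$ is Artinian, and let $s$ be the last degree in which it is nonzero. Then $(h_0,\dots,h_s)$ is the \emph{$h$-vector} of $A$, and $s$ is its \emph{socle degree}. The algebra has \emph{codimension $3$} if $h_1=3$, and it is \emph{level} if $\soc(A)=A_s$. Hilbert functions of graded quotients of polynomial rings are called \emph{$O$-sequences}, and those of level algebras are called \emph{level}. Throughout, $d$ is a positive integer.

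A general reference on level $O$-sequences is the memoir \cite{GHMS}. Zanello \cite{Za} showed that in codimension $3$ they need not be unimodal, and his examples contain the patterns $h_{d-1}>h_d=h_{d+1}$ and $h_{d-1}=h_d<h_{d+1}$. Following work of Shin \cite{Sh}, Ahn and Shin \cite{AS1} found that the least value of $h_d$ allowed by the first pattern is $2d+4$. In \cite{AS2} they went on to prove the following two theorems in characteristic zero.

\begin{thm}[Theorem 3.3 and Corollary 3.8, \cite{AS2}]\label{T:lex}
Let $R/I$ be an Artinian level algebra of codimension $3$ and socle degree $s>d$. If $\beta_{1,d+2}(\lex)=\beta_{2,d+2}(\lex)>0$, then either
\begin{itemize}
\item[(a)] $h_{d-1}=h_d=h_{d+1}=d+1$, or
\item[(b)] $h_{d-1}<h_d<h_{d+1}$ and $\Delta h_d=\Delta h_{d+1}$.
\end{itemize}
\end{thm}

\begin{thm}[Theorem 4.5, \cite{AS2}]\label{T:flat}
In codimension $3$ the following hold.
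\begin{itemize}
\item[(a)] An $O$-sequence with $h_{d-1}=h_d<h_{d+1}$ and $h_d\le 3d+2$ is not level.
\item[(b)] Whenever $3d+3\le h\le\binom{d+1}{2}$, there is a level algebra of socle degree $d+1$ with $(h_{d-1},h_d,h_{d+1})=(h,h,h+1)$.
\end{itemize}
\end{thm}

The upper bound in (b) is no restriction, since $h_{d-1}\le\dim R_{d-1}=\binom{d+1}{2}$. Remarks~\ref{R:pos} and~\ref{R:exist} compare these formulations with the wording in \cite{AS2}.

The proofs in \cite{AS2} use the cancellation principle, the Eliahou--Kervaire formula, the Bigatti--Hulett--Pardue theorem, generic initial ideals, reduction numbers and binomial expansions. Theorem~\ref{T:lex} is divided into cases, one of which rests on a theorem of \cite{AS1}. Theorem~\ref{T:flat}(a) is deduced from it, with a further study of Betti diagrams when $3d\le h_d\le 3d+2$. We know of no other proof.

None of these tools is needed here. Let $P_r$ be the Hilbert function of a plane curve of degree $r$, and put $e=2\Delta h_{d+1}-\Delta h_d$. We show that a level algebra of socle degree greater than $d$ with $I_{d+1}\neq0$ satisfies
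\begin{equation}\label{E:main}
e\ge 0 \ \text{ and }\ \Delta h_d\ne\Delta h_{d+1}
\quad\Longrightarrow\quad h_{d+1}>P_{e+1}(d+1).
\end{equation}
The equality of Betti numbers in Theorem~\ref{T:lex} forces $h_{d+1}<P_{e+1}(d+1)$. The two patterns above give $e\ge1$ and $e\ge2$ respectively, and this accounts for the thresholds $2d+4$ and $3d+3$.

Several ingredients are borrowed. The ideal $(I_{\le d+1})$ and the alternating sum of Betti numbers in degree $d+2$ are used in \cite[Lemma 2.9]{AS1} and \cite[Lemma 3.1]{AS2}. The fact that injectivity of a linear form descends to lower degrees in a level algebra appears in \cite[Lemma 3.2]{AS1} and \cite[Proposition 2.1]{MMN}. We also use Green's restriction theorem \cite{Gr} in three variables, where it has a proof of a few lines. What removes the case analysis is to apply Green's bound to $(I_{\le d+1})$ in degree $d+2$, one step beyond the entries under study. For the examples, the idea of adding a general form to an inverse system is Iarrobino's \cite[Theorem 4.8A]{Ia}. Zanello \cite[Example 2 and Remark 9]{Za} used it to produce the ending $(27,27,28)$, and noted that a sum of six powers suffices. We verify a version of his construction directly.

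Section 2 contains two standard lemmas, with proofs. In Section 3 we prove \eqref{E:main} and Theorem~\ref{T:lex}. In Section 4 we prove Theorem~\ref{T:flat} and recover the result of \cite{AS1}.

\section{Background and Preliminary Results}

For $r,t\ge0$, put
$$
P_r(t)=\dim (R/(x^r))_t=\sum_{i=1}^{t+1}\min\{i,r\}.
$$
As a function of $r$, this increases strictly until $r=t+1$, and from then on it equals $\dim R_t$. For $t\ge1$ we have $P_1(t)=t+1$, $P_2(t)=2t+1$, $P_3(t)=3t$, and
\begin{equation}\label{E:P}
P_r(t)=P_r(t-1)+r=\binom{t+2}{2}-\binom{t+2-r}{2}\qquad (0\le r\le t+1).
\end{equation}

Part (a) of the first lemma is Green's theorem for the plane. Like Green's own proof, the argument compares two hyperplane sections.

\begin{lem}\label{L:line}
Let $J\subset R$ be a homogeneous ideal, let $L$ be a general linear form, and put $\ell_t=\dim (R/(J,L))_t$, so that $\ell_t\le t+1$. For $t\ge1$,
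\begin{itemize}
\item[(a)] $\dim (R/J)_t\ge P_{\ell_t}(t)$;
\item[(b)] if $J_t\ne0$, then $\ell_{t+1}\le\ell_t$.
\end{itemize}
\end{lem}

\begin{proof}
(a) For a subspace $V\subset R_t$, let $\rho(V)$ be the largest dimension of the restriction of $V$ to a line in $\mathbb P^2$. A general line attains this maximum. Since $\rho(J_t)=t+1-\ell_t$, by \eqref{E:P} it is enough to prove $\dim V\le\binom{\rho(V)+1}{2}$. We use induction on $\dim V$, the case $V=0$ being clear.

Choose $0\ne f\in V$ and a nonzero linear form $M$ not dividing $f$, and put $W=V\cap(M)\subsetneq V$. A general line meets the line $M=0$ at a point where all of $W$ vanishes and $f$ does not. Hence $\rho(W)<\rho(V)$, and
$$
\dim V\le\rho(V)+\dim W\le\rho(V)+\binom{\rho(V)}{2}=\binom{\rho(V)+1}{2}.
$$

(b) The image $U$ of $J_t$ in $R/(L)\cong k[u,v]$ is nonzero. If $g\in U$ is divisible by the least power of $u$, then $vg\notin uU$. Thus $\dim(uU+vU)\ge\dim U+1$, and so $\ell_{t+1}\le (t+2)-(\dim U+1)=\ell_t$.
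\end{proof}

\begin{lem}\label{L:koszul}
For every homogeneous ideal $I\subsetneq R$,
$$
\dim (R_{d+2}/R_1I_{d+1})-h_{d+1}=2\Delta h_{d+1}-\Delta h_d+\beta_{1,d+2}(I)-\beta_{2,d+2}(I),
$$
and $\beta_{2,d+2}(I)=\dim\soc(R/I)_{d-1}$.
\end{lem}

\begin{proof}
The Koszul complex of $I$ on $x,y,z$ gives, in degree $d+2$, a complex
$$
0\longrightarrow I_{d-1}\longrightarrow I_d^{\oplus3}\longrightarrow I_{d+1}^{\oplus3}\longrightarrow R_1I_{d+1}\longrightarrow0 .
$$
It is exact at both ends. Its homology has dimension $\beta_{2,d+2}(I)$ at $I_d^{\oplus3}$ and $\beta_{1,d+2}(I)$ at $I_{d+1}^{\oplus3}$. Take the Euler characteristic, and use that the third difference of $\dim R_t$ vanishes. The result is
$$
\dim (R_{d+2}/R_1I_{d+1})-3h_{d+1}+3h_d-h_{d-1}=\beta_{1,d+2}(I)-\beta_{2,d+2}(I),
$$
which is the first assertion. For the second, $\Tor_2^R(I,k)\cong\Tor_3^R(R/I,k)\cong\soc(R/I)(-3)$.
\end{proof}

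\section{$O$-sequences with $\beta_{1,d+2}(\lex)=\beta_{2,d+2}(\lex)$}

We begin with \eqref{E:main}. Its hypothesis on the socle holds for every level algebra of socle degree greater than $d$.

\begin{pro}\label{P:key}
Suppose that $I_{d+1}\ne0$ and that $\soc(R/I)$ vanishes in degrees $d-1$ and $d$. Put $e=2\Delta h_{d+1}-\Delta h_d$. If $e\ge0$ and $\Delta h_d\ne\Delta h_{d+1}$, then
$$
h_{d+1}>P_{e+1}(d+1).
$$
\end{pro}

\begin{proof}
Let $J=(I_{\le d+1})$, $B=R/J$ and $b_t=\dim B_t$. The algebras $B$ and $R/I$ agree in degrees at most $d+1$. So $b_t=h_t$ in those degrees, and $\soc(B)$ vanishes in degrees $d-1$ and $d$. For a general linear form $L$, let $\kappa_t$ and $\ell_t$ be the dimensions of the kernel and cokernel of $L\colon B_{t-1}\to B_t$. Then $\Delta b_t=\ell_t-\kappa_t$. Since $J_{d+2}=R_1I_{d+1}$ and $\beta_{2,d+2}(I)=0$, Lemma~\ref{L:koszul} gives $\Delta b_{d+2}\ge e$, that is,
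\begin{equation}\label{E:ell}
\ell_{d+2}\ge e+\kappa_{d+2}.
\end{equation}

\medskip\noindent
\textbf{\emph{Case 1.}} Suppose that $\kappa_{d+2}>0$. Then $r=\ell_{d+2}$ is at least $e+1$. By Lemma~\ref{L:line}(a) and \eqref{E:P},
$$
h_{d+1}=b_{d+2}-r+\kappa_{d+2}>P_r(d+2)-r=P_r(d+1)\ge P_{e+1}(d+1).
$$

\medskip\noindent
\textbf{\emph{Case 2.}} Suppose that $\kappa_{d+2}=0$. If $L$ kills $f\in B_d$, then it kills $R_1f\subset B_{d+1}$. Hence $R_1f=0$, and so $f=0$. Thus $\kappa_{d+1}=0$, and in the same way $\kappa_d=0$. By Lemma~\ref{L:line}(b) and \eqref{E:ell},
$$
\Delta h_{d+1}=\ell_{d+1}\ge\ell_{d+2}\ge e .
$$
Now $\Delta h_{d+1}-e=\Delta h_d-\Delta h_{d+1}\ne0$, so $\Delta h_{d+1}\ge e+1$ and $\ell_d=\Delta h_d\ge e+2$. Since $e+1<\ell_d\le d+1$, Lemma~\ref{L:line}(a) gives $h_d>P_{e+1}(d)$. Adding $\Delta h_{d+1}\ge e+1$ and using \eqref{E:P}, we get $h_{d+1}>P_{e+1}(d+1)$.
\end{proof}

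\begin{exmp}
For $(1,3,6,10,15,16,18)$ and $d=5$ we have $e=3$ and $h_6=18<22=P_4(6)$. So this sequence, which is Example 3.2 of \cite{AS2}, is not level.
\end{exmp}

\begin{proof}[Proof of Theorem~\ref{T:lex}]
Put $e=2\Delta h_{d+1}-\Delta h_d$ and $V=(\lex)_{d+1}$. Since $\beta_{1,d+2}(\lex)>0$, we have $V\ne0$. Let $r\ge0$ be the least exponent of $x$ in a monomial of $V$. As $V$ is a lex segment,
$$
V=x^{r+1}R_{d-r}\oplus x^rW, \qquad R_1V=x^{r+1}R_{d+1-r}\oplus x^r(yW+zW),
$$
where $W$ is a nonzero lex segment in $k[y,z]_{d+1-r}$ and $R_{-1}=0$. The space $yW+zW$ has dimension $\dim W+1$, so it has the same codimension $c$ in $k[y,z]_{d+2-r}$ as $W$ has in $k[y,z]_{d+1-r}$. Therefore
$$
h_{d+1}=P_r(d+1)+c, \qquad \dim(R_{d+2}/R_1V)=P_r(d+2)+c=h_{d+1}+r .
$$
Lemma~\ref{L:koszul}, applied to $\lex$, now gives $r=e$. Thus $e\ge0$, and $V\supsetneq x^{e+1}R_{d-e}$ shows that
\begin{equation}\label{E:small}
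h_{d+1}<P_{e+1}(d+1).
\end{equation}
By Proposition~\ref{P:key} we must have $\Delta h_d=\Delta h_{d+1}$, and the common value is $e$. If $e>0$, this is (b).

If $e=0$, then $h_{d-1}=h_d=h_{d+1}\le d+1$ by \eqref{E:small}. Suppose that $h_d\le d$. Then the monomials of degree $d$ outside $\lex$ are among $y^{d-1}z,\dots,z^d$. So $z\colon(R/\lex)_{d-1}\to(R/\lex)_d$ is surjective, and hence bijective. This gives $\beta_{2,d+2}(\lex)=\dim\soc(R/\lex)_{d-1}=0$, contrary to the hypothesis. Thus (a) holds.
\end{proof}

\begin{rem}\label{R:pos}
Positivity of the two Betti numbers is assumed in Theorem 3.3 and Corollary 3.8 of \cite{AS2}, but is left out of the abstract and of Theorem 4.7(e) there. It is needed. For $I=(xy,xz,yz)+(x,y,z)^6$, the algebra $R/I$ is level with $h$-vector $(1,3,3,3,3,3)$. For $d=4$ both Betti numbers are zero, and neither (a) nor (b) holds.
\end{rem}

\section{$O$-sequences with $h_{d-1}=h_d<h_{d+1}$}

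\begin{proof}[Proof of Theorem~\ref{T:flat}{\rm(a)}]
Let $R/I$ be level with $h_{d-1}=h_d<h_{d+1}$. Then $I_d\ne0$, and the socle degree exceeds $d$. Put $\delta=\Delta h_{d+1}\ge1$ and $r=2\delta+1\ge3$. Proposition~\ref{P:key} applies with $e=2\delta$ and gives $h_{d+1}>P_r(d+1)$. In particular $P_r(d+1)<\dim R_{d+1}$, so $r\le d+1$. By \eqref{E:P},
\[
h_d=h_{d+1}-\delta\ge P_r(d+1)+1-\delta=P_r(d)+\delta+2\ge P_3(d)+3=3d+3. \qedhere
\]
\end{proof}

The examples are built from a plane curve of degree $r$ and $m+6$ general points.

\begin{pro}\label{P:build}
Let $r\ge1$ and $m\ge0$ satisfy $P_r(d-1)+m+6\le\binom{d+1}{2}$. Then there is a level algebra $R/I$ of socle degree $d+1$ with
$$
(h_{d-1},h_d,h_{d+1})=\big(P_r(d-1)+m+6,\ P_r(d)+m+3,\ P_r(d+1)+m+1\big).
$$
If $r\ge2$, it has codimension $3$.
\end{pro}

\begin{proof}
Put $n=d-1-r$, so that the hypothesis reads $m+6\le\dim R_n$. Choose general vectors $p_1,\dots,p_m,q_1,\dots,q_6\in k^3$. Evaluation at all of them maps each of $R_n$, $R_{n+1}$, $R_{n+2}$ onto $k^{m+6}$. Evaluation at $q_1,\dots,q_6$ is injective on $R_2$, and hence on $R_1$ and $R_0$. Let
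$$
V=\Big\{x^rf \;\Big|\; f\in R_{n+2},\ \ f(p_1)=\dots=f(p_m)=0,\ \ \sum_{i=1}^6f(q_i)=0\Big\}\subsetneq R_{d+1}.
$$
Define an ideal $I$ by $I_t=\{g\in R_t\mid gR_{d+1-t}\subset V\}$ for $t\le d+1$, and $I_t=R_t$ for $t>d+1$. If $g\in R_t$ with $t\le d$ and $gR_1\subset I$, then $g\in I$ by definition. So $R/I$ is level of socle degree $d+1$. Moreover $I_t\subset(x^r)$ for $t\le d+1$, because $gz^{d+1-t}\in(x^r)$ forces $g\in(x^r)$. In particular $h_1=3$ when $r\ge2$.

For $j=0,1,2$, the space $I_{d+1-j}$ consists of the forms $x^rf$, with $f\in R_{n+2-j}$, such that
$$
f(p_1)=\dots=f(p_m)=0 \qquad\text{and}\qquad \sum_{i=1}^6f(q_i)w(q_i)=0\ \text{ for all } w\in R_j .
$$
By the choice of the vectors, these are $m+\dim R_j$ independent conditions on $f$. Hence $h_{d+1-j}=P_r(d+1-j)+m+\dim R_j$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:flat}{\rm(b)}]
Take $r=3$ and $m=h-(3d+3)$ in Proposition~\ref{P:build}. Its hypothesis becomes $h\le\binom{d+1}{2}$, and the three entries are $h$, $h$, $h+1$.
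\end{proof}

\begin{exmp}
The smallest case is $d=6$, $h=21$, which gives the level sequence $(1,3,6,10,15,21,21,22)$. More generally, let $e\ge0$ and $d\ge e+4$, and take $r=e+1$ and $m=0$ in Proposition~\ref{P:build}. Then $\Delta h_d=e-2$, $\Delta h_{d+1}=e-1$ and $h_{d+1}=P_{e+1}(d+1)+1$. So the bound in Proposition~\ref{P:key} is sharp for every $e$.
\end{exmp}

\begin{rem}\label{R:exist}
In Theorem~\ref{T:flat}(b), as in the proof given in \cite{AS2}, the entries $h_2,\dots,h_{d-2}$ come out of the construction. The wording of \cite[Theorem 4.5(b)]{AS2} might suggest that they can be prescribed, but they cannot. The $O$-sequence $(1,3,6,10,15,21,28,26,30,30,31)$ has $h_8=h_9=3\cdot9+3<h_{10}$. No change of $h_{10}$ makes it level, since the entries $28,26,30$ violate Proposition~\ref{P:key} with $d=7$ and $e=10$.
\end{rem}

We end with the theorem of \cite{AS1}. Together with Theorems~\ref{T:lex} and~\ref{T:flat}, it makes up the summary in \cite[Theorem 4.7]{AS2}.

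\begin{thm}[\cite{AS1}]
In codimension $3$ the following hold.
\begin{itemize}
\item[(a)] An $O$-sequence with $h_{d-1}>h_d=h_{d+1}>0$ and $h_d\le2d+3$ is not level.
\item[(b)] Whenever $2d+4\le h<\binom{d+1}{2}$, there is a level algebra of socle degree $d+1$ with $(h_{d-1},h_d,h_{d+1})=(h+1,h,h)$.
\end{itemize}
\end{thm}

\begin{proof}
(a) Here $e=h_{d-1}-h_d\ge1$. For a level algebra, Proposition~\ref{P:key} would give $h_d=h_{d+1}>P_2(d+1)=2d+3$.

(b) Take $r=2$ and $m=h-(2d+4)$ in Proposition~\ref{P:build}.
\end{proof}

\begin{thebibliography}{GHMS}

\bibitem[AS1]{AS1} J. Ahn and Y.S. Shin, \emph{Generic initial ideals and graded Artinian level algebras not having the Weak-Lefschetz Property}, J. Pure Appl. Algebra \textbf{210} (2007), 855--879; arXiv:math/0607035.

\bibitem[AS2]{AS2} J. Ahn and Y.S. Shin, \emph{Artinian level algebras of codimension $3$}, J. Pure Appl. Algebra \textbf{216} (2012), 95--107; arXiv:1107.3899. (Statement numbers refer to the arXiv version.)

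\bibitem[GHMS]{GHMS} A.V. Geramita, T. Harima, J.C. Migliore and Y.S. Shin, \emph{The Hilbert function of a level algebra}, Mem. Amer. Math. Soc. \textbf{186} (2007), no. 872.

\bibitem[Gr]{Gr} M. Green, \emph{Restrictions of linear series to hyperplanes, and some results of Macaulay and Gotzmann}, in: Algebraic Curves and Projective Geometry (Trento, 1988), Lecture Notes in Math. \textbf{1389}, Springer, 1989, 76--86.

\bibitem[Ia]{Ia} A. Iarrobino, \emph{Compressed algebras: Artin algebras having given socle degrees and maximal length}, Trans. Amer. Math. Soc. \textbf{285} (1984), 337--378.

\bibitem[MMN]{MMN} J.C. Migliore, R.M. Mir\'o-Roig and U. Nagel, \emph{Monomial ideals, almost complete intersections and the Weak Lefschetz Property}, Trans. Amer. Math. Soc. \textbf{363} (2011), 229--257; arXiv:0811.1023.

\bibitem[Sh]{Sh} Y.S. Shin, \emph{Non-level O-sequences of codimension $3$ and degree of the socle elements}, arXiv:math/0505132.

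\bibitem[Za]{Za} F. Zanello, \emph{A non-unimodal codimension $3$ level $h$-vector}, J. Algebra \textbf{305} (2006), 949--956; arXiv:math/0505678.

\end{thebibliography}

\end{document}
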